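\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}[3]{\operatorname{Res}_{#1}\begin{bmatrix}#2\\ #3\end{bmatrix}}

\title{The index of a 1-form on a real complete intersection singularity
via one residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction (one integral instead of an extension argument)}

The theorem of Eisenbud, Levine and Khimshiashvili (\cite{EL}, \cite{Kh})
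computes the local degree of a real finite map germ as a signature.
W.~Ebeling and S.~M.~Gusein-Zade \cite{EG1} found an analogue for a 1-form
$\omega$ on an isolated complete intersection singularity ({\bf icis})
$f^{-1}(0)$. They constructed an analytic family of quadratic forms $Q_\eps$,
nondegenerate for regular values $\eps$ of $f$, whose signatures give the
real index of $\omega$ corrected by the Euler characteristic of the fibre.

On a generic fibre $Q_\eps$ is a weighted sum over the zeros of $\omega$.
The difficulty is to extend it to all fibres and keep it nondegenerate on
the smooth ones. In \cite{EG1} this takes a versal deformation, a formula for
the Hessian of the restricted 1-form, and extension across two hypersurfaces.
The discriminant is treated by a computation at an $A_1$ point or, as remarked
there, by multiplication by a power of its equation. In \cite{EG3} the weights
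receive an invariant description, but the extension still rests on the study
of generic points of the bifurcation diagram.

Here no extension of $Q_\eps$ is needed. We evaluate $\omega$ on suitable
vector fields tangent to the fibres of $f$. The resulting functions complete
$f$ to a finite map $(\CC^n,0)\to(\CC^n,0)$, and we define $Q_\eps$ by a
residue integral of this map over a fixed cycle. Analyticity is then evident.
Nondegeneracy and the signature follow from one application of the
transformation law for residues.

The closest earlier construction is due to O.~Klehn \cite{Kl}. For surfaces
he expressed the complex index as a residue with two minors in the
denominator, and he used the transformation law on a smooth fibre as we do.
He also explained why his choice of minors fails in higher dimensions
\cite[Section~4.2]{Kl}. Lemma~\ref{lemFields} below removes this obstacle.
In arbitrary dimension, A.~Hennings \cite{He} obtains signature formulae from
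a generalized residue symbol defined by resolutions of determinantal ideals.
He proves its analyticity by comparison with a complete intersection. The
function $D$ of Lemma~\ref{lemFields} does the work of such a comparison
without resolutions.

We prove the signature theorem \cite[Theorem~3]{EG1} and, on the way, the
formula for the complex index \cite[Theorem~1]{EG1}. No statement from
\cite{EG1} is assumed. Sections~1 and~2 give short proofs of the known
preliminaries, and the new argument occupies Sections~3 and~4. As in
\cite{EG1}, the classical theory of finite maps of smooth spaces is taken as
known.

\section{The real index and the nearby fibres}

Let $f=(f_1,\ldots,f_k):(\CC^n,0)\to(\CC^k,0)$ define an {\bf icis} of
dimension $m=n-k\ge1$ (for $m=0$ see the last remark of the paper). Let
$\omega=\sum A_i\,dx_i$ be a holomorphic 1-form whose restriction to
$f^{-1}(0)\setminus\{0\}$ has no zeros near the origin. Let $M(x)$ be the
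$(k+1)\times n$ matrix with the rows $df_1,\ldots,df_k,\omega$, and let
$J\subset\calO_{\CC^n,0}$ be the ideal of its maximal minors. Put
$$
I=(f_1,\ldots,f_k)+J,\qquad L=\dim_\CC\calO_{\CC^n,0}/I<\infty .
$$

Let $B_\delta\subset\CC^n$ be a small closed ball centred at the origin, and
let $\Sigma$ be the set of critical values of $f$ on it. Throughout,
$\eps\in\CC^k$ is small compared with $\delta$, and
$V_{\CC,\eps}=f^{-1}(\eps)\cap B_\delta$. The points of $V_{\CC,\eps}$ at
which the minors vanish form a compact analytic subset of the open ball, so
there are finitely many of them.

In the rest of this section $f$, $\omega$ and $\eps$ are real, and
$V_\eps=V_{\CC,\eps}\cap\RR^n$. If a 1-form $\theta$ on a compact manifold $H$
has no zeros at the points of $\partial H$, let $\Ind(\theta,H)$ be the sum of
the indices of the zeros of a small generic perturbation of $\theta$. This
number depends only on the homotopy class of the nonvanishing boundary values.

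Choose a smooth 1-form $\theta$ on $B_\delta\cap\RR^n$ which equals $\omega$
near the boundary and $d\|x\|^2$ near $B_{\delta/2}\cap\RR^n$. Let $H_\eps$ be
the part of $V_\eps$ where $\|x\|\ge\delta/2$. The {\em real index} of
\cite{EG1} is, by definition,
$$
\ind_0\omega=1+\Ind(\theta,H_0).
$$

\begin{proposition}\label{propReal}
For real $\eps\notin\Sigma$ one has
$\sum_{P\in V_\eps}\ind_P\omega=\ind_0\omega+\chi(V_\eps)-1$.
\end{proposition}

\begin{proof}
The left hand side equals
$$
\Ind(\theta,V_\eps)=\Ind(\theta,H_\eps)+\Ind(d\|x\|^2,V_\eps\cap B_{\delta/2}).
$$
The manifolds $H_\eps$, including $H_0$, form a smooth trivial family, and
$\theta$ has no zeros on their boundaries. So the first summand is
$\ind_0\omega-1$. By the Poincar\'e--Hopf theorem the second one is
$\chi(V_\eps\cap B_{\delta/2})$. This equals $\chi(V_\eps)$, because $\|x\|$
has no critical points on $H_\eps$.
\end{proof}

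\section{The algebras of the fibres and the complex index}

If $L=0$, then all the fibres are smooth, $\omega$ has no zeros on them, and
nothing remains to be proved. We assume $L>0$ from now on. Put
$$
\calA_\eps=\bigoplus_{P\in V_{\CC,\eps}}\calA_P,\qquad
\calA_P=\calO_{\CC^n,P}/\big((f-\eps)+J\big),
$$
where $J$ again denotes the ideal generated by the minors.

Near a regular point $P$ of $f$, choose $y_1,\ldots,y_m$ among the $x_i$ so
that $z=(f,y)$ is a system of coordinates. Let $dx$ and $dz$ be the coordinate
volume forms, and write
\begin{equation}\label{eqLocal}
dx=u\,dz,\qquad \omega=\sum_{i=1}^k b_i\,df_i+\sum_{j=1}^m a_j\,dy_j .
\end{equation}
Here $u$ is a unit, and $\omega$ restricts to $\sum a_j\,dy_j$ on the fibres.
The ideal of minors does not depend on the coordinates. Hence it is generated
at $P$ by $a=(a_1,\ldots,a_m)$, and
\begin{equation}\label{eqAlg}
\calA_P=\calO_{\CC^n,P}/(f-\eps,a).
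\end{equation}

The {\em complex index} $\ind_{\CC,0}\omega$ is the degree of the map
$(\omega,df_1,\ldots,df_k)$ from the link $\partial V_{\CC,0}$ to the Stiefel
manifold $W$ of $(k+1)$-frames in the dual of $\CC^n$. The degree is taken in
$H_{2m-1}(W)\cong\ZZ$. This group is generated by the sphere of the frames
$(\sum c_j\,dx_{k+j},dx_1,\ldots,dx_k)$ with $c\in\CC^m$, $\|c\|=1$.

\begin{theorem}\label{thmDim}
Let $\varphi_1,\ldots,\varphi_L$ be monomials which form a basis of
$\calO_{\CC^n,0}/I$. Then they form a basis of $\calA_\eps$ for every small
$\eps$. Moreover, $\ind_{\CC,0}\omega=L$.
\end{theorem}

\begin{remark}
In \cite{EG1} and \cite{EG2} this is derived from the Cohen--Macaulay property
of determinantal rings (\cite{EN}, \cite{BR}). We use the same property, but
verify it by counting points. The device is a familiar one in commutative
algebra: one specializes the minors to a power of the maximal ideal and
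compares length with degree.
\end{remark}

We use the following standard criterion \cite[Proposition~2.2.11]{BH}: a
Noetherian local ring which is a finite module over a regular local subring is
Cohen--Macaulay if and only if it is free over this subring. Let $\CC^N$ be the
space of $(k+1)\times n$ matrices, and let $Y\subset\CC^N$ be the subspace
defined by the maximal minors.

\begin{lemma}\label{lemCM}
The local rings of $Y$ are Cohen--Macaulay of dimension $N-m$.
\end{lemma}

\begin{proof}
Take $v_1,\ldots,v_n\in\CC^{k+1}$ such that any $k+1$ of them are independent.
Let $E\subset\CC^N$ consist of the matrices with columns
$t_1v_1,\ldots,t_nv_n$. On $E$ the minors are, up to nonzero constants, the
products of $k+1$ distinct $t_i$. Let $U\subset E$ be an $m$-dimensional linear
subspace on which any $m$ of the $t_i$ are coordinates.

For $d\le k+1$, the products of $d$ distinct $t_i$ span the forms of degree $d$
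on $U$. This follows by induction on $d$: a product of at most $k$ of the $t_i$
omits at least $m$ of them, and these span the linear forms. So on $U$ the
minors generate the $(k+1)$-st power of the maximal ideal, whose colength is
$e=\binom{n}{m}$. By the graded Nakayama lemma, $\CC[Y]$ is generated by $e$
elements as a module over the polynomial ring $\CC[\CC^N/U]$.

A general translate of $U$ in $E$ meets $Y$ in $e$ points, namely those at
which exactly $m$ of the $t_i$ vanish. At such a point the remaining $k$
columns are independent. Near it, $Y$ is the zero set of the $m$ minors
containing these columns, and these minors are local coordinates on the
translate. By the implicit function theorem, all nearby translates of $U$ in
$\CC^N$ meet $Y$ in at least $e$ points. The $e$ generators span the functions
on these points, so they are linearly independent there. Thus the coefficients
of any relation between the generators vanish on an open set, and are zero.

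Hence $\CC[Y]$ is free over $\CC[\CC^N/U]$. The analytic local rings of $Y$
are direct summands of the stalks of the corresponding free sheaf on
$\CC^N/U$. So they are free, and the criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDim}]
The local ring of $\CC^n\times Y$ at $(0,M(0))$ is Cohen--Macaulay of
dimension $k+N$. The $k+N$ components of the map
$(x,Z)\mapsto(f(x),Z-M(x))$ have an isolated common zero on this germ. By the
criterion, the ring is a finite free module over the ring of convergent power
series in these components. Dividing by the last $N$ of them, we see that
$\calO_{\CC^n,0}/J$ is free over $\CC\{f_1,\ldots,f_k\}$. By Nakayama's lemma
$\varphi_1,\ldots,\varphi_L$ is a basis.

Let $C$ be the space defined by $J$. Since $f|_C$ is finite, the sheaf
$f_*\calO_C$ is coherent. It is therefore free with the same basis near the
origin. Its fibre at $\eps$ is $\calA_\eps$, which proves the first assertion.

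Now let $\eps\notin\Sigma$. By homotopy, $\ind_{\CC,0}\omega$ is the degree of
the frame map on $\partial V_{\CC,\eps}$. This is the sum of its degrees on
small spheres in $V_{\CC,\eps}$ around the zeros $P$ of $\omega$. Near $P$,
pass to the coordinates $z$ and contract the $b_i$ in (\ref{eqLocal}) to zero.
The contribution of $P$ becomes the local degree of the holomorphic map
$a|_{V_{\CC,\eps}}$. This degree is the dimension of the local algebra of the
map \cite[\S5]{AGV}, that is, $\dim\calA_P$. The sum is $\dim\calA_\eps=L$.
\end{proof}

\section{Residues and vector fields along the fibres}

Let $G:(\CC^n,P)\to\CC^n$ be a holomorphic germ with no zeros outside $P$, and
let $\eta$ be a holomorphic $n$-form. If $G(P)=0$, the Grothendieck residue is
$$
\res{P}{\eta}{G}=\frac1{(2\pi i)^n}\int_\Gamma\frac{\eta}{G_1\cdots G_n},
\qquad \Gamma=\{|G_1|=r_1,\ldots,|G_n|=r_n\}.
$$
The radii are small and generic, and $\Gamma$ is oriented by
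$d\arg G_1\wedge\cdots\wedge d\arg G_n$. If $G(P)\ne0$, the residue is zero.
We need three classical facts (see \cite[Chapter~5]{GH} and \cite[\S5]{AGV}).

\begin{itemize}
\item[(R1)] Let $G(P)=0$. For small $w\in\CC^n$, the sum of the residues of
$\eta$ with respect to $G-w$ at the zeros near $P$ equals
$(2\pi i)^{-n}\int_\Gamma\eta/\prod(G_j-w_j)$, with the same cycle $\Gamma$.

\item[(R2)] If $T$ is a holomorphic $n\times n$ matrix and $TG$ has no zeros
outside $P$, then
$$
\res{P}{\det T\cdot\eta}{TG}=\res{P}{\eta}{G}.
$$

\item[(R3)] For local coordinates $z$, the bilinear form
$$
(\varphi,\psi)\mapsto\res{P}{\varphi\psi\,dz}{G}
$$
is well defined and nondegenerate on $\calO_{\CC^n,P}/(G)$. If $P$, $z$ and
$G$ are real, its signature on the real part of this algebra is the local
degree of the real map $G$ in the coordinates $z$ (\cite{EL}, \cite{Kh}).
\end{itemize}

The rule (R2) includes the case $G(P)\ne0$. Then Cramer's rule shows that
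$\det T$ belongs to the ideal $(TG)$, so both sides vanish.

From now on $f$ and $\omega$ are real. A holomorphic germ at the origin is
called real if its Taylor coefficients are real.

\begin{lemma}\label{lemFields}
There exist real holomorphic vector fields $X_1,\ldots,X_m$ and a real
holomorphic function $D$ on $(\CC^n,0)$ such that:
\begin{itemize}
\item[\rm(a)] $df_i(X_j)=0$ for all $i$ and $j$;
\item[\rm(b)] for $g_j=\omega(X_j)$, the map $(f,g):(\CC^n,0)\to(\CC^n,0)$
has an isolated zero;
\item[\rm(c)] $dx(\,\cdot\,,\ldots,\,\cdot\,,X_1,\ldots,X_m)
=D\,df_1\wedge\cdots\wedge df_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Expansion along the last row writes a maximal minor of $M$ as $\omega(X)$,
where $X$ is a real vector field made of cofactors. Each $df_i(X)$ is a
determinant with two equal rows, so it vanishes. Hence every real element of
$J$ has the form $\omega(X)$ with $X$ real and $df(X)=0$.

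The local ring $\RR\{x\}/(f)$ has dimension $m$, and the minors generate an
ideal of colength $L$ in it. This ideal contains a system of parameters, for
example the $L$-th powers of any given one. Lift it to real elements
$g_1,\ldots,g_m$ of $J$. This gives (a) and (b).

At a regular point of $f$, in the coordinates of (\ref{eqLocal}), condition
(a) means that $X_j=\sum_l T_{jl}\,\partial/\partial y_l$ for a holomorphic
$m\times m$ matrix $T$. Therefore (c) holds there, and
\begin{equation}\label{eqT}
g=Ta,\qquad D=u\det T .
\end{equation}
At such points (c) determines $D$ uniquely. So $D$ is well defined,
holomorphic and compatible with conjugation outside the critical set of $f$.
This set meets $f^{-1}(0)$ at most at the origin, so $f$ is finite on it. Its
image has measure zero by Sard's theorem. Hence its dimension is at most
$k-1\le n-2$, and $D$ extends across it by the second Riemann extension
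theorem.
\end{proof}

\section{The family of quadratic forms and its signature}

\begin{theorem}[{\cite[Theorem~3]{EG1}}]\label{thmMain}
There is a family $Q_\eps$ of symmetric $L\times L$ matrices, holomorphic in
$\eps$ on a neighbourhood of the origin in $\CC^k$, with the following
properties.
\begin{itemize}
\item[\rm1)] If $\eps\notin\Sigma$, then $Q_\eps$ is nondegenerate.
\item[\rm2)] If $\eps$ is real, then $Q_\eps$ is real. If, in addition,
$\eps\notin\Sigma$, then the signature of $Q_\eps$ equals
$$
\sum_{P\in V_\eps}\ind_P\omega=\ind_0\omega+\chi(V_\eps)-1 .
$$
\end{itemize}
\end{theorem}

\begin{proof}
Take the $\varphi_i$ from Theorem~\ref{thmDim}, and $g$ and $D$ from
Lemma~\ref{lemFields}. We may assume that all germs are defined on $B_\delta$
and that the origin is the only zero of $(f,g)$ there. Let $\Gamma$ be the
residue cycle of $(f,g)$ at the origin. Put
$$
\ell_\eps(\varphi)=\frac1{(2\pi i)^n}\int_\Gamma
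\frac{\varphi\,D\,dx}{(f_1-\eps_1)\cdots(f_k-\eps_k)\,g_1\cdots g_m},
\qquad Q_\eps=\big(\ell_\eps(\varphi_i\varphi_j)\big).
$$
The cycle is fixed, so $Q_\eps$ is holomorphic for all small $\eps$. By (R1),
$\ell_\eps(\varphi)$ is the sum of the residues of $\varphi D\,dx$ at the
zeros of $(f-\eps,g)$. For real $\eps$ and $\varphi$, conjugate points have
conjugate residues. Hence $Q_\eps$ is real for real $\eps$.

Let $\eps\notin\Sigma$ and $P\in V_{\CC,\eps}$. By (\ref{eqLocal}) and
(\ref{eqT}) we have $g=Ta$ and $D\,dx=u^2\det T\,dz$ near $P$. The rule (R2),
applied to the block matrix $\operatorname{diag}(1_k,T)$, gives
\begin{equation}\label{eqKey}
\res{P}{\varphi\psi\,D\,dx}{f-\eps,\ g}
=\res{P}{(u\varphi)(u\psi)\,dz}{f-\eps,\ a}.
\end{equation}
The right hand side vanishes unless $P$ is a zero of $\omega$ on the fibre.
At such a zero it is, by (\ref{eqAlg}), the form (R3) on $\calA_P$, up to the
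linear automorphism $\varphi\mapsto u\varphi$. Denote it by $q_P$. Thus
$Q_\eps$ is the matrix of the orthogonal sum of the nondegenerate forms $q_P$
in the basis $\varphi_1,\ldots,\varphi_L$ of $\calA_\eps$. This proves 1).

Now let $\eps\notin\Sigma$ be real. The real span of the $\varphi_i$ is the
part of $\calA_\eps$ fixed by conjugation. It has one orthogonal summand for
each real zero of $\omega$ and one for each pair of conjugate nonreal zeros.
The summand of a pair $\{P,\overline P\}$ is $\calA_P$, regarded as a real
space, with the form $2\operatorname{Re}q_P$. Multiplication by $i$ reverses
the sign of this form, so its signature is zero.

At a real zero $P$, the coordinates $z$ and the unit $u$ are real. By (R3),
the signature of $q_P$ is the local degree of $(f-\eps,a)$ in the coordinates
$(f,y)$. The first $k$ components of this map are coordinates centred at $P$.
So its degree equals that of $y\mapsto a(\eps,y)$, which is $\ind_P\omega$.
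Summation over $P$ and Proposition~\ref{propReal} prove 2).
\end{proof}

\begin{example}
Let $f=x_1^2+x_2^2-x_3^2$ and $\omega=dx_1$. Then $L=2$, with the basis
$1,x_1$. Take
$$
X_1=x_2\frac{\partial}{\partial x_1}-x_1\frac{\partial}{\partial x_2},\qquad
X_2=x_3\frac{\partial}{\partial x_1}+x_1\frac{\partial}{\partial x_3}.
$$
Then $g=(x_2,x_3)$, $D=-x_1/2$ and
$Q_\eps=-\frac12\operatorname{diag}(1,\eps)$. For $\eps>0$ the fibre is an
annulus and the signature is $-2$. For $\eps<0$ the fibre consists of two
discs and the signature is $0$. Both cases give $\ind_0\omega=-1$.
\end{example}

\begin{remarks}
{\bf 1)} Let $P$ be a simple zero of $\omega$ on a fibre at which
$\Delta=\det(\partial f_i/\partial x_j)_{i,j\le k}$ does not vanish, and take
$y=(x_{k+1},\ldots,x_n)$. Then $u=1/\Delta$. By (\ref{eqKey}), the point $P$
contributes $(\varphi/(\Delta^2h))(P)$ to $\ell_\eps(\varphi)$, where
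$h=\det(\partial a_i/\partial y_j)$. These are the weights introduced in
\cite{EG1}. Their interpretation through the square of a volume form is due
to \cite{EG3}. For a deformation $(f_s,\omega_s)$, the construction applies
to the map $(x,s)\mapsto(f_s(x),s)$, and the definition of $\ell_\eps$ and
formula (\ref{eqKey}) do not require real data. This also proves the theorem
on removable singularities \cite[Theorem~1]{EG3}.

{\bf 2)} For $m=1$ one can take $g_1=\det M$ and $D=1$. Then (R3) shows that
$Q_\eps$ is nondegenerate for all small $\eps$, including those in $\Sigma$,
as observed in \cite{EG1} (see also \cite{MvS}). For $m=2$ and generic
coordinates one can take two minors for $g$. Then $D$ is a Jacobian minor of
$f$ up to sign, and $\ell_0$ is, up to sign, the linear function of \cite{Kl}.

{\bf 3)} For $m=0$ the 1-form plays no role and all real indices equal $1$.
Here $J=0$, and $\calO_{\CC^n,0}$ is free of rank $L$ over
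$\CC\{f_1,\ldots,f_k\}$ by the criterion of Section~2.
Theorem~\ref{thmMain} holds with the trace form
$\operatorname{Tr}_{\calA_\eps}(\varphi\psi)$. Indeed, for $\eps\notin\Sigma$
this form is $\sum_P\varphi(P)\psi(P)$. It is nondegenerate, and for real
$\eps$ its signature is the number of points of $V_\eps$.
\end{remarks}

\end{document}
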